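\documentclass[11pt, letterpaper]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\PP}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\lik}{\Lambda}
\newcommand{\loss}{\widetilde{\mathcal{L}}}

\newenvironment{proof}{\noindent{\textbf{Proof.}}}
{$\blacksquare$\vskip \belowdisplayskip}

\begin{document}

\title{One Union Bound Shows that\\ Maximum Likelihood Phylogeny is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Finding a maximum likelihood phylogeny is known to be NP-hard, even if the
log-likelihood is only required to within a small constant factor.
We give a simpler proof of this theorem of Roch and of Chor and Tuller.
The comparison of likelihood with parsimony, which is the technical part of
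the known proofs, is reduced to one union bound applied to all sites at once.
The only hardness result we assume is the inapproximability of vertex cover
in graphs of bounded degree.
\end{abstract}

\section{Introduction}

Since the work of Felsenstein~\cite{Fe81}, maximum likelihood has been a
standard criterion for choosing an evolutionary tree. Its worst-case
complexity was settled in 2005, when Roch~\cite{Ro06} and Chor and
Tuller~\cite{CT05,CT06} independently showed that the problem is $\NP$-hard
and that the log-likelihood is hard to approximate within some constant
factor. Both proofs rest on the observation of Tuffley and Steel~\cite{TS97}
that likelihood behaves like parsimony when most sites are constant.
Chor and Tuller control the likelihood along a sequence of tree
modifications. Roch's proof, the simplest we know of, pads the data with
polynomially many constant sites and makes three asymptotic estimates.
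The first exhibits good edge probabilities, the second rules out edge
probabilities above a threshold, and the third treats those below the
threshold, one character at a time. The proof ends by invoking Wareham's
theorem~\cite{Wa93} that parsimony is hard to approximate.

Here, we keep the padding and replace the analysis. Suppose that the
parsimony score is $l$ and that the largest edge probability is $p$.
The original sites, taken together, need $l$ mutations out of at most $M$
opportunities, where $M$ is proportional to the size of the data.
The $N$ added sites each have probability at most $1-p$. So the
(normalized) likelihood is at most
\[
\frac{(Mp)^l}{l!}\,\exp(-Np)\;\leq\;\Bigl(\frac{M}{N}\Bigr)^{l},
\]
whatever $p$ is. The threshold, the two regimes, the estimates for single
characters and the asymptotics all disappear. We also prove, rather than
quote, what is needed about parsimony, so the argument runs from vertex cover
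to likelihood without using any lemma of~\cite{TS97,Wa93,Ro06,CT06}.

For background on phylogenetics, see~\cite{SS03}. On the algorithmic side,
Foroughmand-Araabi and Goliaei~\cite{FG26} recently gave an approximation
scheme for a fixed tree, and a constant-factor approximation when the tree
must be chosen as well.

\textsc{Remark.} Several ideas below are borrowed. Adding constant sites,
bounding their probability through the largest edge probability, and trying
one small probability on all edges come from~\cite{TS97}. That polynomial
padding suffices when parsimony has an approximation gap is the insight
of~\cite{Ro06}, where extensions of a single character are also counted by
their number of flips. Roch and Steel~\cite[Claim 1]{RS15}, working on a
different question, weigh the same two effects of the largest edge
probability against each other, but lose a factor exponential in the number
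of leaves at each nonconstant site. The encoding of vertex cover and
Proposition~\ref{prop:cover} are due to Day, Johnson and
Sankoff~\cite{DJS86}, and were used for inapproximability in~\cite{Wa93}.
What we add is the short proof of Proposition~\ref{prop:pad}, and with it a
complete proof of the theorem in about two pages.

\section{Definitions and Results}

We work in the Cavender-Farris model~\cite{Ca78,Fa73}. A tree $T$ has
$n\geq 2$ labelled leaves and no node of degree $2$, hence fewer than $2n$
edges. Each edge $e$ carries a probability $p_e\in[0,1/2]$, and we write
$\bfp=(p_e)$. One node receives a uniform state in $\{0,1\}$, which spreads
through the tree and changes across each edge $e$ independently with
probability $p_e$. A \emph{character} $\chi$ gives a state to every leaf.
An \emph{extension} of $\chi$ gives states to the other nodes too, and its
\emph{flips} are the edges whose ends have different states.

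The data are a list $X=(\chi_1,\ldots,\chi_k)$ of characters, also called
\emph{sites}. Set
\begin{equation}\label{eq:lik}
\lik(X;T,\bfp)=\prod_{i=1}^k\;
\sum_{\hat\chi\text{ extends }\chi_i}\;
\prod_{e\text{ a flip of }\hat\chi}p_e
\prod_{\text{other }e}(1-p_e).
\end{equation}
This is $2^k$ times the probability that $k$ independent runs of the model
produce $X$. As in~\cite{Ro06}, the \emph{maximum likelihood} problem (ML) is
to find $(T,\bfp)$ minimizing the modified log-likelihood
$\loss(X;T,\bfp)=-\ln\lik(X;T,\bfp)$.

The \emph{parsimony score} $l(X,T)$ is the least total number of flips in a
choice of extensions of $\chi_1,\ldots,\chi_k$. Given $T$, extensions
attaining it are found in polynomial time by the usual dynamic program from
the leaves up~\cite{Fi71,Ha73}.

\begin{definition}
A $(1+c)$-approximation algorithm for a minimization problem runs in
polynomial time and always outputs a feasible solution costing at most $1+c$
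times the optimum.
\end{definition}

\begin{theorem}[\cite{Ro06}]\label{theo:main}
For some constant $c>0$, ML with objective $\loss$ has no
$(1+c)$-approximation algorithm unless $\PP=\NP$. In particular, ML is
$\NP$-hard.
\end{theorem}

\section{Proof}

The theorem follows from three propositions. The first compares likelihood
with parsimony on an arbitrary tree.

\begin{proposition}\label{prop:pad}
Let $X$ consist of $k$ characters on $n$ leaves, at least one of them
nonconstant. Let $M=2nk$, let $r$ be a positive integer, and form $X_0$ by
adding $N=M^{r+1}$ all-$0$ characters to $X$. Then, for every tree $T$,
\[
r\,l(X,T)\;\leq\;\min_{\bfp}\frac{\loss(X_0;T,\bfp)}{\ln M}
\;\leq\;(r+4)\,l(X,T).
\]
\end{proposition}

The second compares parsimony with vertex cover. Let $G$ be a simple graph
with $m\geq 1$ edges whose smallest vertex cover has size $\tau$. The data
$X_G$ have one leaf for each edge of $G$, and one extra leaf. For each vertex
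$v$ of $G$ there is a character, equal to $1$ exactly at the edges
containing $v$.

\begin{proposition}[\cite{DJS86}]\label{prop:cover}
Some tree $T$ has $l(X_G,T)\leq m+\tau$. From any tree $T$, one can compute
in polynomial time a vertex cover of $G$ of size at most $l(X_G,T)-m$.
\end{proposition}

The third is a standard consequence of the PCP theorem, and the only one we
do not prove. The proof in~\cite{Ro06} starts from the same fact.

\begin{proposition}[\cite{PY91,AL98}]\label{prop:pcp}
There are constants $B$ and $\delta>0$ for which it is $\NP$-hard to find a
vertex cover of size at most $(1+\delta)\tau$ in graphs of maximum degree at
most $B$.
\end{proposition}

\begin{proof} \textbf{(Proposition~\ref{prop:pad})}
Write $l=l(X,T)\geq 1$ and $\lik=\lik(X_0;T,\bfp)$. For every site and every
edge $e$, toss an independent coin that shows heads with probability $p_e$.
At each site, start from the observed state of the first leaf and change
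state across the edges showing heads. The outcomes that reproduce a character
correspond one-to-one to its extensions, with heads as flips. So,
by~\eqref{eq:lik}, $\lik$ is the probability that the coins reproduce all
of $X_0$.

Let $\bfp$ be arbitrary, with largest entry $p$. The sites of $X$ have at
most $M$ coins in all, and reproducing $X$ takes at least $l$ heads. By the
union bound, this has probability at most $\binom{M}{l}p^l\leq (Mp)^l/l!$.
At an added site, condition on all coins but one, whose edge has $p_e=p$.
Turning that coin over changes the state of every leaf beyond $e$, so at most
one of its two faces reproduces the site. The site therefore has probability
at most $\max\{p,1-p\}=1-p\leq\exp(-p)$. Since the sites are independent and
$x^l/l!\leq\exp(x)$ for $x\geq0$,
\[
\lik\;\leq\;\frac{(Mp)^l}{l!}\exp(-Np)
\;=\;\Bigl(\frac MN\Bigr)^{l}\,\frac{(Np)^l}{l!}\exp(-Np)
\;\leq\;M^{-rl}.
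\]
This is the first inequality.

For the second, give every edge the probability $q=M^{-(r+3)}$. Some outcome
with exactly $l$ heads reproduces $X_0$. As $M\geq4$, the number of coins is
at most $2n(k+N)\leq 2MN\leq 1/(2q)$, so the remaining coins all show tails
with probability at least $1/2$. Hence $\lik\geq q^l/2\geq M^{-(r+4)l}$.
\end{proof}

\begin{proof} \textbf{(Proposition~\ref{prop:cover})}
Choosing extensions amounts to labelling each node of the tree with a set of
vertices of $G$, namely those whose character has state $1$ there. The leaves
are labelled by $\emptyset$ and by the edges $\{u,v\}$ of $G$. The number of
flips on a tree edge is the size of the symmetric difference of the labels at
its ends.

Take a minimum cover $C$. Join a central node labelled $\emptyset$ to the
leaf $\emptyset$, and to a node labelled $\{u\}$ for each $u\in C$. Attach
each other leaf to the node of one of its endpoints in $C$; by minimality,
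every such node is used. There are $m+\tau$ flips, and suppressing nodes of
degree $2$ does not increase their number.

Conversely, given $T$, compute a labelling with $l=l(X_G,T)$ flips. Contract
the edges with no flip and subdivide those with several, so that adjacent
labels differ in exactly one element. The new tree has $l+1$ nodes. Root it
at a node labelled $\emptyset$. Mark the root and, for each edge of $G$, one
node with that label. Each of the $l-m$ unmarked nodes now selects an element
of its own label: the element it has gained over its parent if there is one,
and otherwise any element (none if the label is empty).

The selected vertices cover $G$. Indeed, let $x$ be the marked node labelled
$\{u,v\}$. If its parent is labelled $\{u\}$ or $\{v\}$, then the parent is
unmarked and selects $u$ or $v$. Otherwise the label of the parent contains
both $u$ and $v$. The nearest marked node $y$ above $x$ is labelled by
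$\emptyset$ or by another edge of $G$, so it lacks one of the two, say $u$.
Then $u$ is gained at a node strictly between $y$ and $x$. That node is
unmarked and selects $u$.
\end{proof}

\begin{proof} \textbf{(Theorem~\ref{theo:main})}
Take any $0<c<\delta/(B+1)$, and fix an integer $r$ so large that
$(1+c)(1+4/r)\leq 1+\delta/(B+1)$. Let $G$ have $m\geq1$ edges and maximum
degree at most $B$, so that $m\leq B\tau$. Pad $X=X_G$ as in
Proposition~\ref{prop:pad}; the result $X_0$ has polynomial size because $r$
is a constant. Suppose that $(T',\bfp')$ solves ML on $X_0$ within a factor
$1+c$. By Propositions~\ref{prop:pad} and~\ref{prop:cover},
\[
r\,l(X_G,T')\;\leq\;\frac{\loss(X_0;T',\bfp')}{\ln M}
\;\leq\;(1+c)\min_{T,\bfp}\frac{\loss(X_0;T,\bfp)}{\ln M}
\;\leq\;(1+c)(r+4)(m+\tau).
\]
From $T'$ alone, Proposition~\ref{prop:cover} then gives in polynomial time a
vertex cover of size at most
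\[
l(X_G,T')-m\;\leq\;\tau+\frac{\delta}{B+1}(m+\tau)\;\leq\;(1+\delta)\tau.
\]
By Proposition~\ref{prop:pcp}, finding such a pair $(T',\bfp')$, and in
particular an optimal one, is $\NP$-hard.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL98}
S. Arora, C. Lund, R. Motwani, M. Sudan, and M. Szegedy,
``Proof verification and the hardness of approximation problems,''
\emph{Journal of the ACM,} vol. 45, no. 3, pp. 501-555, 1998.

\bibitem{Ca78}
J. Cavender,
``Taxonomy with confidence,''
\emph{Mathematical Biosciences,} vol. 40, pp. 271-280, 1978.

\bibitem{CT05}
B. Chor and T. Tuller,
``Maximum likelihood of evolutionary trees: hardness and approximation,''
\emph{Bioinformatics,} vol. 21, suppl. 1, pp. i97-i106, 2005.

\bibitem{CT06}
B. Chor and T. Tuller,
``Finding a maximum likelihood tree is hard,''
\emph{Journal of the ACM,} vol. 53, no. 5, pp. 722-744, 2006.

\bibitem{DJS86}
W. Day, D. Johnson, and D. Sankoff,
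``The computational complexity of inferring rooted phylogenies by parsimony,''
\emph{Mathematical Biosciences,} vol. 81, pp. 33-42, 1986.

\bibitem{Fa73}
J. S. Farris,
``A probability model for inferring evolutionary trees,''
\emph{Systematic Zoology,} vol. 22, pp. 250-256, 1973.

\bibitem{Fe81}
J. Felsenstein,
``Evolutionary trees from DNA sequences: a maximum likelihood approach,''
\emph{Journal of Molecular Evolution,} vol. 17, pp. 368-376, 1981.

\bibitem{Fi71}
W. M. Fitch,
``Toward defining the course of evolution: minimum change for a specific tree
topology,''
\emph{Systematic Zoology,} vol. 20, no. 4, pp. 406-416, 1971.

\bibitem{FG26}
M.-H. Foroughmand-Araabi and S. Goliaei,
``Small maximum likelihood on fixed Cavender-Farris-Neyman trees: an
approximation scheme and limits to fully polynomial approximation,''
arXiv:2611.15784, 2026.

\bibitem{Ha73}
J. A. Hartigan,
``Minimum mutation fits to a given tree,''
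\emph{Biometrics,} vol. 29, pp. 53-65, 1973.

\bibitem{PY91}
C. H. Papadimitriou and M. Yannakakis,
``Optimization, approximation, and complexity classes,''
\emph{Journal of Computer and System Sciences,} vol. 43, no. 3,
pp. 425-440, 1991.

\bibitem{Ro06}
S. Roch,
``A short proof that phylogenetic tree reconstruction by maximum likelihood
is hard,''
\emph{IEEE/ACM Transactions on Computational Biology and Bioinformatics,}
vol. 3, no. 1, pp. 92-94, 2006. arXiv:math/0504378.

\bibitem{RS15}
S. Roch and M. Steel,
``Likelihood-based tree reconstruction on a concatenation of alignments can
be positively misleading,''
arXiv:1409.2051, 2014.

\bibitem{SS03}
C. Semple and M. Steel,
\emph{Phylogenetics,}
Oxford University Press, 2003.

\bibitem{TS97}
C. Tuffley and M. Steel,
``Links between maximum likelihood and maximum parsimony under a simple model
of site substitution,''
\emph{Bulletin of Mathematical Biology,} vol. 59, no. 3, pp. 581-607, 1997.

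\bibitem{Wa93}
H. T. Wareham,
\emph{On the Computational Complexity of Inferring Evolutionary Trees,}
M.Sc. thesis, Technical Report no. 9301, Department of Computer Science,
Memorial University of Newfoundland, 1993.

\end{thebibliography}
\end{document}
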